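\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\hg}{\widehat{g}}

\begin{document}

\title[Quantum integrability of boundary Toda field theories]{Generalized $q$-Onsager algebras and the quantum\\ integrability of boundary affine Toda field theories}
\author{Claude}
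\date{Autonomous unpublished manuscript}

\begin{abstract}
Affine Toda field theory on the half-line is studied for an arbitrary affine Lie algebra, with boundary couplings that may be scalars or operators. For generic coupling constant $b$, it is proved that the local higher spin charges are conserved to all orders in the bulk and boundary perturbations if and only if the boundary couplings satisfy the generalized $q$-Onsager relations, with $q=e^{-\ii\pi b^2}$ and explicit structure constants. The conservation of a single charge of spin at least two already implies these relations. As a consequence, the integrable fixed and dynamical boundary conditions are determined, together with their exact dependence on $b$. Twisted boundaries and defects are treated by the same method.
\end{abstract}

\maketitle

\section{Introduction}

On the whole line, the integrability of affine Toda field theory rests on an infinite family of local charges, whose existence at the quantum level was proved by Feigin and Frenkel \cite{FF}. Whether these charges survive in the presence of a boundary has been studied for more than thirty years.

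On the classical side the answer is known. The boundary potential has the form $\sum_i\epsilon_ie^{(\alpha_i,\phi)/2}$. The couplings $\epsilon_i$ are arbitrary in the sine-Gordon model \cite{GZ}, but in higher rank most of them are fixed by the bulk couplings \cite{CDRS,BCDR}.

On the quantum side, two approaches have been followed. The first uses non-local charges, constructed to first order in the perturbation \cite{MN,DM}. Baseilhac and Belliard \cite{BB} introduced the generalized $q$-Onsager algebras $O_q(\hg)$ in this context. Requiring that the non-local charges close into an algebra, they proposed that the integrable boundary conditions, fixed or dynamical, are the representations of $O_q(\hg)$. These algebras have since become basic examples of quantum symmetric pairs \cite{Kolb,LW}. The closure argument, however, does not show that any charge is conserved beyond first order.

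The second approach examines the local charges directly. Here first order is not enough, because it puts no condition on the $\epsilon_i$. Penati and Zanon \cite{PZ} found that the classical values of the $\epsilon_i$ must be renormalized. Penati, Refolli and Zanon \cite{PRZ} then reported that the spin four current of $a_n^{(1)}$ theories is anomalous for non-zero boundary potentials. In contrast, the exact formulas of Fateev and Onofri \cite{Fat,FO} for the simply laced theories rely on integrability at
\begin{equation}\label{fateev}
\epsilon_i^2=\frac{\mu}{2}\cot\frac{\pi b^2}{2},
\end{equation}
where $\mu$ is the bulk coupling. To our knowledge, there has been no proof that the whole hierarchy survives a non-trivial boundary potential in these massive theories.

In this paper we settle the question in conformal perturbation theory, for every affine Lie algebra and generic $b$. We prove (Theorem \ref{main}) that all local charges are conserved, to all orders in the bulk and boundary couplings, if and only if the $\epsilon_i$ represent $O_q(\hg)$ with
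\begin{equation}\label{params}
q=e^{-\ii\pi b^2},\qquad \rho_i=\mu_i\sin(\pi d_ib^2).
\end{equation}
If one relation fails, then every charge of spin $s\ge2$ is anomalous. Thus the classification proposed in \cite{BB} is correct, provided that $q$ is taken as in (\ref{params}) and not from the non-local charges. Formula (\ref{fateev}) follows, with its extension to all types.

The proof is carried out in real time. A boundary vertex is then one chiral vertex operator, and a bulk vertex is a pair of them on the same line. Time ordering produces phases, which add up to a $q$-Wick formula. The $q$-Onsager relations say exactly that this formula annihilates the $q$-Serre relations, so that the perturbation series can be written in terms of screening charges.

Several ingredients have antecedents. The $q$-Wick formula is due to Effros and Popa \cite{EP}. Its relation to coideal subalgebras is the subject of \cite{KY,CKY}, and Proposition \ref{wick} below is a version of results found there. The link between screening charges and quantum shuffle algebras is well known \cite{FF,ST,Len}. For a massless bulk the relations reduce to the $q$-Serre relations, and their role is familiar from the monodromy operators of \cite{BLZ,BHK}. Perturbed defects of massive theories were related to Yetter--Drinfeld modules in \cite{BR}.

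\section{The $q$-Onsager relations as $q$-Serre relations}

Let $(a_{ij})_{0\le i,j\le n}$ be the Cartan matrix of an affine Lie algebra $\hg$, twisted or not. Let $d_i$ be the coprime positive integers such that $d_ia_{ij}$ is symmetric. The simple roots $\alpha_i$ span a complexified Euclidean space $\fh$ of dimension $n$, with $(\alpha_i,\alpha_j)=d_ia_{ij}$. Up to a scalar, their only linear relation is $\sum_in_i\alpha_i=0$, where all $n_i>0$. We put
\[
\alpha_i^\vee=\alpha_i/d_i,\qquad \kappa=-b^2,\qquad q^x=e^{\ii\pi\kappa x},\qquad q_i=q^{d_i},\qquad [k]_i=\frac{q_i^k-q_i^{-k}}{q_i-q_i^{-1}}.
\]
We assume that $q$ is transcendental. In particular $\kappa\notin\mathbb{Q}$.

\begin{defn}[\cite{BB}]\label{defO}
Let $\rho_0,\dots,\rho_n\in\C$. The algebra $O_q(\hg)$ has generators $\mathsf{A}_0,\dots,\mathsf{A}_n$ and relations $P_{ij}(\sL,\sR)\mathsf{A}_j=0$ for $i\ne j$. Here $\sL,\sR$ denote left and right multiplication by $\mathsf{A}_i$ and, with $m=-a_{ij}$,
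\begin{equation}\label{Pij}
P_{ij}(\sL,\sR)=(\sL-\sR)^{\varepsilon}\prod_{\substack{0<k\le m\\ k\equiv m\ (2)}}\Big(\sL^2-(q_i^k+q_i^{-k})\sL\sR+\sR^2-\rho_i[k]_i^2\Big),
\end{equation}
where $\varepsilon=1$ for $m$ even and $\varepsilon=0$ for $m$ odd.
\end{defn}

\begin{rem}
This is a factorized form of the relations of \cite{BB}, with $\rho_i=c_i\overline{c}_i$. For $m=3$ and $m=4$, the constants $\rho^1$ printed there should read $-\rho_i^2[3]_i^2$ and $-\rho_i^2[2]_i^2[4]_i^2$.
\end{rem}

Consider an alphabet of letters $\xi_e$, each with a momentum $p_e\in\fh$. It contains $\xi_0,\dots,\xi_n$, with momenta $\alpha_0,\dots,\alpha_n$, and possibly further letters. Let $\cT$ be the free algebra on $\xi_0,\dots,\xi_n$. The operator $D_e$ deletes one letter $\xi_e$ from a word, in all possible ways, with weight $q^{-(p_e,p)}$, where $p$ is the total momentum to the left of the deleted letter. The operator $D'_e$ is defined in the same way, using the momentum to the right.

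For $i\neq j$ and $m=-a_{ij}$, put $\sigma_0=\xi_j$ and $\sigma_{k+1}=\xi_i\sigma_k-q_i^{2k-m}\sigma_k\xi_i$. Then $\sigma_{ij}:=\sigma_{m+1}$ is the $q$-Serre element. By induction on $k\geq1$,
\begin{equation}\label{Dsigma}
\begin{aligned}
D_i\sigma_k&=0, & D'_i\sigma_k&=(q_i-q_i^{-1})[k]_i[m+1-k]_i\,\sigma_{k-1},\\
D'_j\sigma_k&=0, & D_j\sigma_k&=\prod_{0\le l<k}(q_i^m-q_i^{2l-m})\,\xi_i^k .
\end{aligned}
\end{equation}
Hence $\sigma_{ij}$ is killed by every $D_e$ and every $D'_e$. Let $\cJ\subset\cT$ be the ideal generated by the $\sigma_{ij}$. For given $i\ne j$, let $\cT_K$ be the span of the words with $K$ letters $\xi_i$ and one letter $\xi_j$.

\begin{lem}\label{GK}
\textup{(i)} On each multihomogeneous component of $\cT$, the linear forms vanishing on $\cJ$ are spanned by the products $D_{i_1}\cdots D_{i_N}$, where $N$ is the length of the words.

\textup{(ii)} If $K>m+1$, no non-zero element of $\cT_K$ is killed by both $D_i$ and $D'_i$.
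\end{lem}

\begin{proof}
Part (i) is the quantum Gabber--Kac theorem \cite[Theorem 33.1.3]{Lus}. For (ii), the matrix of $D_i:\cT_K\to\cT_{K-1}$ is bidiagonal with non-zero entries. Its kernel is therefore the line $\C\sigma_K$, and $D'_i\sigma_K\neq0$ by (\ref{Dsigma}).
\end{proof}

Now attach to each letter an operator $\epsilon_e$ on a vector space $M$ and a scalar $\lambda_e$. A \emph{matching} of a word is a set of disjoint pairs of positions, the two positions of a pair carrying the same letter. Its weight is the ordered product of the $\epsilon_e$ over the unmatched letters, multiplied by
\begin{itemize}
\item $\lambda_e$ for each pair of letters $\xi_e$;
\item $q^{-(p_e,p_{e'})}$ for each unmatched letter $\xi_{e'}$ lying inside a pair of letters $\xi_e$;
\item $q^{-(p_e,p_{e'})}$ for each crossing, and $q^{-2(p_e,p_{e'})}$ for each nesting, of a pair of letters $\xi_e$ and a pair of letters $\xi_{e'}$.
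\end{itemize}
Let $\Xi(w)\in\operatorname{End}M$ be the sum of the weights of all matchings of $w$, and extend $\Xi$ linearly. Isolating the first or the last letter gives
\begin{equation}\label{rec}
\Xi(\xi_ew)=\epsilon_e\,\Xi(w)+\lambda_e\,\Xi(D_ew),\qquad \Xi(w\xi_e)=\Xi(w)\,\epsilon_e+\lambda_e\,\Xi(D'_ew).
\end{equation}

\begin{prop}\label{wick}
Put $\rho_i=\lambda_i(q_i^2-1)$. Then $\Xi(\sigma_{ij})=P_{ij}(\sL,\sR)\epsilon_j$, where $\sL,\sR$ denote multiplication by $\epsilon_i$. If this operator vanishes, then $\Xi(w\sigma_{ij}w')=0$ for all words $w,w'$ in the full alphabet.
\end{prop}

\begin{proof}
By (\ref{Dsigma}) and (\ref{rec}), $\Xi(\sigma_k)=P_k(\sL,\sR)\epsilon_j$, where $P_{-1}=0$, $P_0=1$ and
\[
P_{k+1}=(\sL-q_i^{2k-m}\sR)P_k-\rho_i\,q_i^{2k-m-1}[k]_i[m+1-k]_i\,P_{k-1}.
\]
Only $0\le m\le4$ occurs, and in these five cases expansion shows that $P_{m+1}$ is the polynomial (\ref{Pij}). (For any $m$, $P_{m+1}$ is the characteristic polynomial of a twisted primitive element of $U_{q_i}(sl_2)$ in dimension $m+1$, whose roots are given in \cite{Koo}.)

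The second claim follows by induction on the total length of $w$ and $w'$. Apply (\ref{rec}) to the first letter of $w$ or to the last letter of $w'$. Since $D_e$ and $D'_e$ kill $\sigma_{ij}$, only shorter expressions of the same form appear.
\end{proof}

\section{Boundary affine Toda field theories to all orders}

We consider an $\fh$-valued field on the half-line $x<0$ with action
\begin{equation}\label{action}
S=\int_{x<0}dt\,dx\Big(\frac{(\partial_\nu\phi,\partial^\nu\phi)}{8\pi b^2}-\sum_{i=0}^n\mu_ie^{(\alpha_i,\phi)}\Big)-\int dt\sum_{i=0}^n\epsilon_i\,e^{(\alpha_i,\phi(t,0))/2}.
\end{equation}
The $\mu_i$ are scalars, and the $\epsilon_i$ are operators on a space $M$ of boundary states. The constant $b^2$ is complex, so both real and imaginary coupling are included. Both potentials are treated as perturbations of the free field with Neumann condition,
\[
\phi(t,x)=\varphi(t-x)+\varphi(t+x),
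\]
where the chiral field $\varphi$ has propagator $\kappa\log\big(\ii(t-t'-\ii0)\big)$.

Put $u=\partial\varphi$ and $u_i=(\alpha_i,u)$. The chiral fields of momentum $p$ form the space $\cF_p=\C[u,\partial u,\dots]e^{(p,\varphi)}$, graded by $\deg\partial^ku=k+1$. We write $V_i=e^{(\alpha_i,\varphi)}$. A normal ordered operator is identified with its symbol, which is a functional of a classical \emph{background} $\varphi$. Backgrounds are taken holomorphic near the real interval under consideration.

We denote by $[A_1(t_1)\cdots A_N(t_N)]$ the Wick expansion with propagator $\kappa\log|t-t'|$. For example,
\[
\Big[\prod_re^{(p_r,\varphi(t_r))}\Big]=\prod_{r<r'}|t_r-t_{r'}|^{\kappa(p_r,p_{r'})}\prod_re^{(p_r,\varphi(t_r))}.
\]
The operator product at distinct points is this bracket times a phase $q^{\pm(p,p')/2}$ for each pair of fields. The sign is $+$ when the field on the left is at the later point.

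A \emph{boundary field} is a chiral field $A(t)$ multiplied by an operator on $M$. A \emph{bulk field} is $[A(t-x)A'(t+x)]$, with $A,A'$ in the same $\cF_p$. The perturbing fields in (\ref{action}) are $\epsilon_iV_i(t)$ and $\mu_i[V_i(t-x)V_i(t+x)]$.

A density $W\in\cF_0$, taken modulo $\partial\cF_0$, defines a charge $I=\int W$. It acts on each $\cF_p$ by
\[
(\widehat IA)(t)=\kappa^{-1}\operatorname{Res}_{z=t}\,[W(z)A(t)],
\]
which is polynomial in $\kappa$. The charge is a \emph{local integral of motion of spin $s$} if $W$ has degree $s+1$ and
\begin{equation}\label{IM}
\widehat IV_i=\partial U_i,\qquad U_i\in\cF_{\alpha_i},\qquad i=0,\dots,n.
\end{equation}
This is the usual first order criterion \cite{Zam}. By \cite{FF}, for generic $\kappa$ these charges commute, and their spins are the exponents of $\hg$ modulo the Coxeter number. We use only the existence of one non-zero such charge with $s\geq2$.

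We now define the correlation functions. Fix real points $y_0<\dots<y_L$ and fields $A_l\in\cF_{p_l}$ at $y_l$. Group them into boundary and bulk fields, with boundary fields at $y_0$ and $y_L$. The momenta are assumed \emph{generic}:
\begin{equation}\label{generic}
\kappa(p_l,\beta)\notin\Z+\kappa\Z\qquad\text{for all non-zero }\beta\in\textstyle\sum_i\Z\alpha_i .
\end{equation}
Switch on the interaction in the causal triangle $y_0<t+x\le t-x<y_L$. Every bounded region of the half-plane lies in such a triangle. Let $\cZ(A_L,\dots,A_0)$ be the time ordered product of the inserted fields with the exponential of the interaction. It is a formal series, graded by the number of chiral fields $V_i$ of each kind.

Each term of this series is an integral over the positions $t_1>\dots>t_N$ of fields $V_{i_1},\dots,V_{i_N}$. Those lying in $(y_{l-1},y_l)$ spell a word $w_l\in\cT$, read from later to earlier points. We write $\bw=w_L\otimes\dots\otimes w_1$ and call the corresponding domain $\Delta_\bw$ a \emph{chamber}. The bulk vertices define a matching of the letters.

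Compare the time ordered product with the product of all chiral fields in order of decreasing position. The relative phase is made of the following factors.
\begin{itemize}
\item Each bulk field of momentum $p$ gives $q^{-(p,p)/2}$.
\item If its two points enclose a boundary field, or both points of another bulk field, of momentum $p'$, then the separation is space-like. Either order of the two fields gives $q^{-(p,p')}$ in the first case and $q^{-2(p,p')}$ in the second.
\item Two bulk fields whose intervals cross give $q^{-(p,p')}$.
\end{itemize}
These are the weights that define $\Xi$. Each vertex also carries a factor $-\ii$, and $dt\,dx$ is half the product of the two light-cone measures. Extracting $-\ii$ from each letter, we obtain
\begin{equation}\label{lambda}
\lambda_i=\frac{\ii}{2}\,\mu_iq_i^{-1},\qquad\text{hence}\qquad \lambda_i(q_i^2-1)=\mu_i\sin(\pi d_ib^2).
\end{equation}

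Give each inserted field a letter of its own, and let $\xi_{e_l}$ be the letter at $y_l$. For a boundary field, $\epsilon_e$ is its operator on $M$ and $\lambda_e=0$. For a bulk field, the letter occurs twice, $\epsilon_e=0$ and $\lambda_e=1$. Up to a non-zero factor depending only on the order and on the momenta, each order of the series is then
\begin{equation}\label{Z}
\cZ=\sum_\bw\Xi(\xi_{e_L}w_L\xi_{e_{L-1}}\cdots w_1\xi_{e_0})\int_{\Delta_\bw}\Big[\prod_lA_l(y_l)\prod_rV_{i_r}(t_r)\Big]d^Nt .
\end{equation}

The integrals are defined by analytic continuation. Each integrand has the form $\Phi_cf$. Here $\Phi_c=\prod|z-z'|^{c_{zz'}}$ is a product over pairs of points, and $f$ is holomorphic apart from poles at $t_r=y_l$. We treat the exponents $c$ as independent variables and continue to their \emph{physical values} $c^0_{zz'}=\kappa(p_z,p_{z'})$. By Corollary \ref{regular} in the Appendix, no pole is met there.

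\begin{defn}\label{defcons}
A local integral of motion $I$ is \emph{conserved} in the theory \textup{(\ref{action})} if the Ward identity
\begin{equation}\label{ward}
\widehat I\,\cZ(A_L,\dots,A_0)=\sum_{l=0}^L\cZ(A_L,\dots,\widehat IA_l,\dots,A_0)
\end{equation}
holds at every order, for all insertions with generic momenta and all backgrounds. On the left, $\widehat I$ is the insertion of $(2\pi\ii\kappa)^{-1}\oint W(z)dz$ around $[y_0,y_L]$.
\end{defn}

The left side of (\ref{ward}) is the commutator with the free charge, up to normalization. The identity says that the charge changes only through its local action on the inserted fields. For $s=1$ it expresses invariance under time translations.

\begin{thm}\label{main}
For each affine Lie algebra $\hg$ there is a countable set $\Sigma\subset\C$ with the following property. For $b^2\notin\Sigma$, for all scalars $\mu_i$ and all operators $\epsilon_i$ on $M$, the following are equivalent.
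\begin{itemize}
\item[(a)] The $\epsilon_i$ satisfy the relations of $O_q(\hg)$, with $q=e^{-\ii\pi b^2}$ and $\rho_i=\mu_i\sin(\pi d_ib^2)$.
\item[(b)] Every local integral of motion is conserved.
\item[(c)] Some non-zero local integral of motion of spin $s\ge2$ is conserved.
\end{itemize}
The implication \textup{(a)}$\Rightarrow$\textup{(b)} holds whenever $q$ is transcendental.
\end{thm}

\begin{rem}
Definition \ref{defcons} leaves no room for scale covariant corrections. Consider $N$ fields $V_{i_r}$ of total momentum $\beta$, and put $E=\sum_{r<r'}(\alpha_{i_r},\alpha_{i_{r'}})\in\Z$. By dimension counting, a boundary counterterm at this order ($N\ge2$) requires $\kappa E$ to be a negative integer. A correction to $\widehat IA_l$ requires $\kappa E+\kappa(p_l,\beta)$ to be an integer. Both are excluded, as in the proof of Corollary \ref{regular}.
\end{rem}

\section{Proof of the theorem}

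The implication (b)$\Rightarrow$(c) follows from \cite{FF}. For the other two, fix $I$ and the inserted fields. By the residue theorem, the difference of the two sides of (\ref{ward}) is obtained from (\ref{Z}) by replacing each integral with
\begin{equation}\label{anom}
\cA(\bw)=\int_{\Delta_\bw}\omega\,d^Nt,\qquad
\omega=\sum_r\Big[\prod_lA_l(y_l)\;(\widehat IV_{i_r})(t_r)\prod_{r'\ne r}V_{i_{r'}}(t_{r'})\Big].
\end{equation}
The individual terms of $\omega$ have poles on the diagonals $t_r=t_{r'}$, but their sum does not. Indeed, $\omega$ is the difference of the integrands of the two sides of (\ref{ward}), and in these the fields at the points $t_r$ are pure exponentials. So $\omega=\Phi_{c^0}f$, where $f$ has poles only at $t_r=y_l$.

A \emph{chain} is a linear form $\Gamma$ on a multihomogeneous component of $\cT^{\otimes L}$. We call it \emph{conservative} if $\sum_\bw\Gamma(\bw)\cA(\bw)=0$ for all backgrounds.

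\subsection{Conservation of the charges}

Write $D_i^{(l)}$ and $D_i'^{(l)}$ for $D_i$ and $D'_i$ acting on the factor $w_l$.

\begin{lem}\label{shuffle}
If $\Gamma$ is conservative, then so are $\Gamma\circ D_i^{(l)}$ and $\Gamma\circ D_i'^{(l)}$.
\end{lem}

\begin{proof}
Add a field $V_i(t)$, and let $t$ run over a shallow circular arc $C$ from $y_{l-1}$ to $y_l$ in the lower half-plane. Its contractions with a real point $z$ are computed with $\kappa\log(\ii(t-z))$. Let $\widetilde\omega$ be the integrand (\ref{anom}) for these $N+1$ fields, and put
\[
K=\sum_\bw\Gamma(\bw)\int_{C\times\Delta_\bw}\widetilde\omega .
\]
We evaluate $K$ in two ways.

First, $\widetilde\omega$ has no poles on the diagonals. For $\operatorname{Re}c$ large, the arc can therefore be pushed onto the real axis. The new letter is inserted into $w_l$ in all possible positions, with phases that are entire in $c$. At $c=c^0$ the phase is a constant times $q^{-(\alpha_i,p)}$, where $p$ is the momentum of the letters of $w_l$ later than $t$. This is the weight in the definition of $D_i$. All the integrals are regular at $c^0$ by Corollary \ref{regular}. Hence $K$ is a non-zero multiple of $\sum_\bw(\Gamma\circ D_i^{(l)})(\bw)\cA(\bw)$.

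Second, separate the term in which $\widehat I$ acts on the new field. By (\ref{IM}) and Wick's theorem, $\widetilde\omega=\omega_1+\omega_2$, where
\[
\omega_1=\partial_t\,[U_i(t)\cdots],\qquad
\omega_2=V_i(t)\cdot\omega\big|_{\varphi\,\to\,\varphi+\kappa\alpha_i\log(\ii(t-\,\cdot\,))}.
\]
Both terms have poles only at $t=t_r$ and at the points $y_{l'}$. So Corollary \ref{regular} applies to each of them.

Write $[U_i(t)\cdots]=\Phi_{c^0}f$. The integral of $\partial_t(\Phi_cf)$ vanishes for $\operatorname{Re}c$ large, hence for all $c$. This integrand differs from $\Phi_c\Phi_{c^0}^{-1}\omega_1$ by a sum of terms $(c_{tz}-c^0_{tz})\Phi_cf/(t-z)$. The integral of $\Phi_cf/(t-z)$ is regular at $c^0$. Hence $\omega_1$ contributes nothing to $K$.

Next multiply $\omega_2$ by $\big((t-y_{l-1})(y_l-t)\big)^\varsigma$, and keep the other exponents involving $t$ at their physical values. For fixed $t$, integrate over the chambers. By Lemma \ref{cont}, the result is meromorphic in the remaining exponents. Once its poles are cleared, it is bounded by a power of $|\operatorname{Im}t|^{-1}$, locally uniformly in these exponents. On the arc, $|\operatorname{Im}t|$ is comparable to $|(t-y_{l-1})(y_l-t)|$. So for $\operatorname{Re}\varsigma$ large the integral over $t$ converges, and performing it last gives the analytic continuation. At the physical exponents the inner integral vanishes for each $t$, because $\Gamma$ is conservative and $\varphi+\kappa\alpha_i\log(\ii(t-\,\cdot\,))$ is an admissible background. Continuing to $\varsigma=0$, we see that $\omega_2$ contributes nothing either.

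Thus $K=0$, and $\Gamma\circ D_i^{(l)}$ is conservative. An arc in the upper half-plane gives the statement for $D_i'^{(l)}$.
\end{proof}

\begin{prop}\label{Jcons}
A chain is conservative if it vanishes whenever one of its arguments $w_l$ lies in $\cJ$.
\end{prop}

\begin{proof}
The chain supported on the empty words is conservative, since $\omega=0$ for $N=0$. By Lemma \ref{GK}(i), the given chain is a linear combination of chains obtained from this one by composing with operators $D_i^{(l)}$. Apply Lemma \ref{shuffle}.
\end{proof}

Assume (a). By Proposition \ref{wick} and (\ref{lambda}), the coefficient $\Xi(\cdots)$ in (\ref{Z}) vanishes whenever some $w_l$ lies in $\cJ$. Its matrix elements are therefore conservative chains, and (\ref{ward}) holds. This proves (a)$\Rightarrow$(b).

\begin{rem}\label{smooth}
The mechanism is easy to see when nothing is inserted and the couplings are switched by a test function $g$, as $\epsilon_ig(t)$ and $\mu_ig(t+x)g(t-x)$. Left multiplication by $\int gV_i$ turns a chain $\Gamma$ into $\Gamma\circ D_i$. Under (a), the local $S$-matrix is thus a non-commutative power series in the $n+1$ screening charges $\int gV_i$. Since $\widehat I\int gV_i=-\int g'U_i$, the charge is violated only where $g$ varies.
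\end{rem}

\subsection{The anomaly}

We first establish a property of the classical charges. For $\kappa=0$ one has $\widehat IV_l=(\alpha_l,H)V_l$, where $H=\delta W/\delta u$ is the variational derivative. Writing $U_l=\theta_lV_l$, condition (\ref{IM}) becomes
\begin{equation}\label{clIM}
(\alpha_l,H)=(\partial+u_l)\theta_l,\qquad\theta_l\in\cF_0,\qquad\deg\theta_l=s-1 .
\end{equation}
Let $Q_k:\cF_0\to\cF_{\alpha_k}$ be the derivation that commutes with $\partial$ and satisfies $Q_ku=\alpha_k^\vee V_k$. We shall use repeatedly that $\partial+(p,u)$ is injective on $\cF_{p'}$ if $p+p'\neq0$. This is seen on the terms with the largest number of factors.

\begin{lem}\label{classical}
Let $W\notin\partial\cF_0$ satisfy \textup{(\ref{clIM})} with $s\ge2$, and let $i\neq j$. Then $\chi=(\partial+u_j)(\theta_j-\theta_i)$ satisfies $Q_i\chi=0$ and $\chi\ne0$.
\end{lem}

\begin{proof}
The density $(\alpha_k^\vee,H)V_k$ is a total derivative, so its integral is unchanged by a compactly supported variation $\eta$ of $\varphi$. The linearization of $H$ with respect to $u$ is self-adjoint, since $H$ is a variational derivative. The variation is therefore
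\[
0=\int(\partial\eta,Q_kH)+\int\partial(\theta_kV_k)\,(\alpha_k^\vee,\eta).
\]
Hence $Q_kH=\alpha_k^\vee\theta_kV_k$. Applying $Q_k$ to (\ref{clIM}), we obtain
\begin{equation}\label{key}
(\partial+u_l)\,Q_k\theta_l=a_{kl}V_k(\theta_k-\theta_l)\qquad\text{for all }k,l.
\end{equation}
In particular $Q_k\theta_k=0$, and so
\[
Q_i\chi=(\partial+u_j)Q_i\theta_j+a_{ij}V_i(\theta_j-\theta_i)=0 .
\]

Suppose that $\chi=0$, that is, $\theta_i=\theta_j=:\theta$. We claim that $Q_k\theta=0$ for every $k$. This is already known for $k=i,j$. For other $k$, use (\ref{key}) with $l=i$ and with $l=j$. If $a_{ki}=a_{kj}$, subtraction gives $(u_i-u_j)Q_k\theta=0$, as required. If $a_{ki}\neq a_{kj}$, elimination of the right hand sides gives
\[
\big(\partial+(p,u)\big)Q_k\theta=0,\qquad p=\frac{a_{kj}\alpha_i-a_{ki}\alpha_j}{a_{kj}-a_{ki}} .
\]
Here $p+\alpha_k\ne0$. Indeed, in a non-trivial relation among the simple roots all coefficients have the same strict sign, whereas $a_{kj}\le0\le-a_{ki}$. This proves the claim.

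Now (\ref{key}) shows that $\theta_l=\theta$ implies $\theta_k=\theta$ for every neighbour $k$ of $l$. The Dynkin diagram is connected, so all the $\theta_l$ equal $\theta$. Summing (\ref{clIM}) with weights $n_l$ gives $\partial\theta=0$. Since $\deg\theta\ge1$, we get $\theta=0$ and $H=0$. Thus $W\in\partial\cF_0$, a contradiction.
\end{proof}

From now on $L=1$ and $A_l=e^{(p_l,\varphi)}$, with the identity operator on $M$. Fix $i\ne j$, put $m=-a_{ij}$, and let
\[
w_{ij}=\xi_i^{m+1}\xi_j\xi_i^{m+1}.
\]

\begin{prop}\label{nonzero}
Let $\kappa$ lie outside a countable set depending only on $\hg$. Then for every non-zero local integral of motion of spin $s\ge2$ and all $i\ne j$, there are generic momenta $p_0,p_1$ and a background for which $\cA(w_{ij})\neq0$.
\end{prop}

\begin{proof}
It suffices to treat one triple $(s,i,j)$. Conditions (\ref{IM}) are linear equations on a finite dimensional space, with coefficients in $\C[\kappa]$. Their solutions over $\C[\kappa]$ form a direct summand. So they have a basis $W^1,\dots,W^d$ which is linearly independent at every $\kappa$, including $\kappa=0$. For all but finitely many $\kappa$, this basis spans all the solutions.

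\smallskip
\emph{Step 1: the limit $\kappa\to0$.} Take $p_0=p_1=R\alpha_i^\vee/\kappa$, with $R$ a large integer, and put
\[
\widetilde\varphi(t)=\varphi(t)+R\alpha_i^\vee\log\big((t-y_0)(y_1-t)\big).
\]
In the rest of the proof, all fields are evaluated on $\widetilde\varphi$. After division by the non-zero factor $[A_1(y_1)A_0(y_0)]$, the integrand $\omega$ is
\[
\prod_{r<r'}|t_r-t_{r'}|^{\kappa(\alpha_{i_r},\alpha_{i_{r'}})}\prod_rV_{i_r}(t_r)\cdot\frac1{2\pi\ii\kappa}\oint W\Big(\widetilde\varphi+\kappa\sum_r\alpha_{i_r}\log(\,\cdot-t_r)\Big)(z)\,dz .
\]
The contour surrounds the $t_r$ but not $y_0,y_1$. The last factor is polynomial in $\kappa$, and its poles at $t_r=y_l$ have order bounded independently of $R$. At $\kappa=0$ it equals $\sum_r(\alpha_{i_r},H(t_r))$.

In the chamber of $w_{ij}$, a group of points approaching $y_0$ or $y_1$ has total momentum $\beta=k\alpha_i$ with $k\ge1$, or $\beta=k\alpha_i+\alpha_j$ with $k\ge m+1$. In both cases $(R\alpha_i^\vee,\beta)\ge2R$. By Lemma \ref{cont}, for $R$ large the normalized integral converges near $\kappa=0$, is holomorphic there, and extends meromorphically in $\kappa$.

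To compute its value at $\kappa=0$, put $X(t)=\int_t^{y_1}V_i$ and $Y(t)=\int_{y_0}^tV_i$. We have $(\alpha_l,H)V_l=\partial(\theta_lV_l)$, and $\theta_iV_i$ vanishes at $y_0$ and $y_1$. Integrating over the points of type $i$, we find $(m+1)!^{-2}$ times
\[
\int_{y_0}^{y_1}\Big((XY)^{m+1}\partial(\theta_jV_j)+\theta_iV_j\,\partial(XY)^{m+1}\Big)dt .
\]
After integration by parts this is $F_{m+1,m+1}$, where
\[
F_{k,l}=\int_{y_0}^{y_1}X^kY^l\chi V_j\,dt
\]
and $\chi$ is as in Lemma \ref{classical}.

\smallskip
\emph{Step 2: the limit is not zero.} Let $W$ be any non-zero combination of $W^1,\dots,W^d$ at $\kappa=0$. Suppose that $F_{k,l}$ vanishes for all backgrounds, where $k,l\ge m+1$. Since $R$ is a positive integer, $X$ is holomorphic near $[y_0,y_1]$. So we may vary $\varphi$ in the direction $\alpha_i^\vee X$. Denoting this variation by a dot, we have
\[
\dot V_i=2XV_i,\quad\dot V_j=-mXV_j,\quad\dot X=X^2,\quad\dot Y=Y(Y+2X),\quad\dot\chi=-Q_i\chi=0 .
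\]
As $X+Y$ does not depend on $t$, it follows that
\[
\dot F_{k,l}=(k+l-m)F_{k+1,l}+l\,(X+Y)F_{k,l}.
\]
Hence $F_{k+1,l}$ also vanishes for all backgrounds.

If $F_{m+1,m+1}$ vanished identically, the continuous function $(XY)^{m+1}\chi V_j$ would thus be orthogonal to every polynomial in $X$. For real $\varphi$ the function $X$ is strictly monotone, and Weierstrass' theorem would give $\chi=0$ on $(y_0,y_1)$. The jet of $\widetilde\varphi$ at an interior point is arbitrary, so $\chi$ would be the zero differential polynomial. This contradicts Lemma \ref{classical}.

\smallskip
\emph{Step 3: generic $\kappa$.} By Step 2 there are backgrounds $\varphi_1,\dots,\varphi_d$ such that the $d\times d$ matrix of normalized integrals, for $W^1,\dots,W^d$ on these backgrounds, is invertible at $\kappa=0$. Its determinant is meromorphic in $\kappa$. So outside a countable set of $\kappa$, the determinant is non-zero and the exponents avoid the polar hyperplanes of Lemma \ref{cont}. For such $\kappa$, the matrix remains invertible when $p_0,p_1$ are moved to nearby generic values. This proves the proposition.
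\end{proof}

We can now prove (c)$\Rightarrow$(a). Let $I$ be as in (c), and suppose that the relation indexed by $(i,j)$ fails. Fix any generic $p_0,p_1$. By Proposition \ref{wick}, some matrix element $\Gamma$ of $\Xi$ on $\cT_{m+1}$ satisfies $\Gamma(\sigma_{ij})\ne0$. This chain is conservative, by (\ref{ward}). The chains that vanish on $\cJ\cap\cT_{m+1}=\C\sigma_{ij}$ are conservative by Proposition \ref{Jcons}. Hence every chain on $\cT_{m+1}$ is conservative.

For $K>m+1$, Lemma \ref{GK}(ii) says that every chain on $\cT_K$ has the form $\Gamma_1\circ D_i+\Gamma_2\circ D'_i$. By Lemma \ref{shuffle} and induction on $K$, all these chains are conservative. In particular $\cA(w_{ij})=0$ for all generic momenta and all backgrounds. This contradicts Proposition \ref{nonzero}, and Theorem \ref{main} is proved.\qed

\section{Integrable boundary conditions}

In this section $b^2\notin\Sigma$. A boundary condition is called \emph{integrable} if it satisfies the equivalent conditions of Theorem \ref{main}.

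\subsection{Fixed boundary conditions}

For scalar $\epsilon_i$, one sets $\sL=\sR=\epsilon_i$ in (\ref{Pij}). This gives the following.

\begin{cor}\label{scalar}
Scalar couplings $\epsilon_0,\dots,\epsilon_n$ are integrable if and only if, for every ordered pair $(i,j)$ with $a_{ij}\in\{-1,-3\}$, either $\epsilon_j=0$ or
\begin{equation}\label{exact}
\epsilon_i^2=\mu_i\,\frac{\cos^2(k\pi d_ib^2/2)}{\sin(\pi d_ib^2)}\qquad\text{for some odd $k$ with }1\le k\le-a_{ij}.
\end{equation}
\end{cor}

There is no condition for $a_1^{(1)}$, in agreement with \cite{GZ}. For simply laced $\hg$ with $n\ge2$ and $\mu_i=\mu\neq0$, either all the $\epsilon_i$ vanish, or they are all given by (\ref{fateev}) with arbitrary signs. In general, the conditions of Corollary \ref{scalar} are the constraints of \cite[Proposition 2.1]{BB} with the parameters (\ref{params}). In particular the additional family found there for $g_2^{(1)}$, which corresponds to $k=3$, is integrable. It merges with the family $k=1$ in the classical limit.

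\begin{rem}
The anomaly reported in \cite{PRZ} for $a_3^{(1)}$ is of order $\epsilon_0\epsilon_1\epsilon_2$. No $q$-Serre element divides a word of this degree, so by Proposition \ref{Jcons} there is no such anomaly in analytic regularization. The contractions of the three vertices with each other give a factor of homogeneity $2b^2$, which excludes a local term on dimensional grounds. As far as we can see, this factor is not included in the contact term calculation of \cite{PRZ}.
\end{rem}

\subsection{Dynamical boundary conditions}

By Theorem \ref{main}, the integrable boundary conditions of the form (\ref{action}) are precisely the $O_q(\hg)$-modules. They exist in abundance for every $\hg$. By \cite[Proposition 2.1]{BB}, any $U_q(\hg)$-module gives one, with
\[
\epsilon_i=c_i\,e_iq_i^{h_i/2}+\overline c_i\,f_iq_i^{h_i/2},\qquad c_i\overline c_i=\mu_i\sin(\pi d_ib^2).
\]
The coaction of \cite[Proposition 2.2]{BB} then produces new integrable boundaries from old ones. For $a_1^{(1)}$, the theorem says that a dynamical boundary of the sine-Gordon or sinh-Gordon model is integrable exactly when $\epsilon_0,\epsilon_1$ satisfy the $q$-Dolan--Grady relations.

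\subsection{Twisted boundaries and defects}

Let $\tau$ be an isometric involution of $\fh$ that permutes the simple roots. Replace the Neumann field by $\phi=\varphi(t-x)+\tau\varphi(t+x)$. The bulk vertices are now $k_i[V_i(t-x)V_{\tau i}(t+x)]$. The operators $k_i$ on $M$ contain the bulk couplings and the zero modes of the Dirichlet directions. Comparing the two orders of a product, one finds that the vertices commute at space-like separation if
\begin{equation}\label{local}
k_ik_j=k_jk_i,\qquad k_i\epsilon_j=q^{(\alpha_{\tau i}-\alpha_i,\alpha_j)}\epsilon_jk_i .
\end{equation}
We assume (\ref{local}), and we insert only fields that have the same locality property. The coefficients in the series (\ref{Z}) then define a linear map $\Xi_\tau$.

The vertex containing the latest light-cone point is not in the past of any other vertex, so it can be placed on the left. In the same way, the vertex containing the earliest point can be placed on the right. After absorbing constants in the $k_i$, this gives
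\begin{equation}\label{rectau}
\begin{aligned}
\Xi_\tau(\xi_iw)&=\epsilon_i\,\Xi_\tau(w)+k_i\,\Xi_\tau(D_{\tau i}w),\\
\Xi_\tau(w\xi_i)&=\Xi_\tau(w)\,\epsilon_i+\Xi_\tau(D'_{\tau i}w)\,k_{\tau i},
\end{aligned}
\end{equation}
and likewise for the letters of the inserted fields.

\begin{prop}
\textup{(i)} Theorem \ref{main} holds for twisted boundaries, with \textup{(a)} replaced by the relations $\Xi_\tau(\sigma_{ij})=0$ for all $i\ne j$.

\textup{(ii)} Every $U_q(\hg)$-module defines a defect in the theory on the whole line which conserves the local charges of both chiralities to all orders.
\end{prop}

\begin{proof}
The induction in Proposition \ref{wick} applies to (\ref{rectau}) without change. Section 4 uses no other property of the coefficients. This proves (i).

For (ii), fold the line at the defect. This gives a boundary problem for two copies $\{i\}$ and $\{\bar\imath\}$ of the Dynkin diagram, exchanged by $\tau$. The proof of (a)$\Rightarrow$(b) does not use the connectedness of the diagram. By (\ref{rectau}), the relations $\Xi_\tau(\sigma)=0$ are the homogeneous $q$-Serre relations within each copy, together with
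\[
[\epsilon_i,\epsilon_{\bar\jmath}]=\delta_{ij}(k_{\bar\imath}-k_i).
\]
These relations and (\ref{local}) are satisfied by
\[
\epsilon_i=\lambda_i(q_i-q_i^{-1})e_i,\qquad\epsilon_{\bar\imath}=f_i,\qquad k_{\bar\imath}=\lambda_iq_i^{h_i},\qquad k_i=\lambda_iq_i^{-h_i}.
\]
The local integrals of motion of the two copies are the charges of the two chiralities.
\end{proof}

\section{Discussion}

We have shown that the defining relations of $O_q(\hg)$ are exactly the conditions for the absence of anomalies in boundary affine Toda field theory. The result holds order by order in conformal perturbation theory. We make no claim about the convergence of the series, or about the exceptional values of $b^2$.

On the mathematical side, the series of Remark \ref{smooth} pairs a basis of the positive part of $U_q(\hg)$, transported to $O_q(\hg)$ by $\Xi$, with the dual basis in the screening charges. This is how quasi $K$-matrices are constructed in \cite{KY}. It suggests a boundary counterpart of the relation between ordered exponentials and the universal $R$-matrix \cite{BLZ}. It would also be interesting to find the conditions that appear at roots of unity, where the $q$-Serre elements no longer generate the radical.

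On the physical side, the couplings in (\ref{action}) represent $O_q(\hg)$ with $q=e^{-\ii\pi b^2}$, whereas the non-local charges of \cite{DM,BB} involve a deformation parameter that depends on $1/b^2$. Computing the reflection matrices of a given dynamical boundary will require a correspondence between the modules of these two algebras. We leave this problem open.

\appendix
\section{Analytic continuation of the integrals}

Let $\Delta$ be a chamber, or the product of a chamber with a circular arc as in Lemma \ref{shuffle}. On the arc, the factors of $\Phi_c$ are the powers $(\pm\ii(t-z))^{c_{tz}}$. A \emph{cluster} is a set $B$ of at least two of the integration points and points $y_l$ which, somewhere on $\overline\Delta$, coincide with each other and with no further point. Let $c(B)$ be the sum of the exponents $c_{zz'}$ over the pairs contained in $B$. The next lemma is standard; see \cite{Sus} for a detailed treatment of chambers.

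\begin{lem}\label{cont}
Let $f$ be holomorphic near $\overline\Delta$. The integral $\int_\Delta\Phi_cf$ converges if $\operatorname{Re}c(B)>1-|B|$ for all clusters $B$. It extends to a meromorphic function of $c$, with poles only on the hyperplanes
\[
c(B)=1-|B|-k,\qquad k=0,1,2,\dots
\]
Locally in $c$, and after its poles are cleared, it is bounded by a constant times the $C^r$ norm of $f$ on $\overline\Delta$, for some $r$.
\end{lem}

\begin{proof}
Near a point of $\overline\Delta$, the colliding points form disjoint clusters. In each cluster $B$ use polar coordinates, consisting of a size and a shape. Repeat this near every degenerate shape. Let $x_B$ be the size of $B$ relative to the smallest cluster strictly containing it, or its absolute size if there is none. The arc meets the real axis transversally, so every difference $z-z'$ becomes a monomial in the $x_B$ times a non-vanishing smooth function.

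Using a partition of unity, we obtain a finite sum of integrals of $\prod_Bx_B^{c(B)+|B|-2}$ against smooth compactly supported functions, which are entire in $c$. Taylor expansion in the variables $x_B$ gives all the assertions.
\end{proof}

\begin{cor}\label{regular}
Let $\kappa\notin\mathbb{Q}$, and assume \textup{(\ref{generic})}. Allow $f$ to have poles where an integration point meets some $y_l$, and where the point on the arc meets another integration point. Then $\int_\Delta\Phi_cf$ is holomorphic at $c=c^0$.
\end{cor}

\begin{proof}
Absorb the poles of $f$ into integer shifts of the exponents. These shifts affect only the clusters that contain some $y_l$. For a cluster $B$, let $\beta$ be the total momentum of its integration points, and put
\[
E=\sum_{r<r'}(\alpha_{i_r},\alpha_{i_{r'}})=\tfrac12(\beta,\beta)-\sum_rd_{i_r}\in\Z .
\]
If $B$ contains no $y_l$, then $c(B)=\kappa E$. This is zero or irrational, so it is not a negative integer. If $B$ contains $y_l$, then $c(B)\in\kappa E+\kappa(p_l,\beta)+\Z$. For $\beta\ne0$ this is not an integer, by (\ref{generic}). For $\beta=0$ it is not an integer because $E<0$. Hence $c^0$ lies on no polar hyperplane.
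\end{proof}

\end{document}
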